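\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\textheight215truemm \textwidth 138truemm 

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\vir}{\mathrm{vir}}

\title{Conic bundles and the Gromov--Witten numbers\\ of Type~III contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper, we give a short algebraic proof of Wilson's formulas
\cite{W99} for the Gromov--Witten numbers of a Type~III contraction. Let $X$
be a smooth complex projective Calabi--Yau threefold and
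$\varphi\colon X\to\overline X$ a primitive contraction of Type~III. Thus the
contracted curves span a single numerical ray, and they sweep out a prime
divisor $E$ whose image is a curve $C$. As in \cite{W99}, the starting point
is that $E\to C$ is a conic bundle with smooth base (\cite{W97},
Proposition~3.1). The surface $E$ may be singular, even nonnormal, and some
of its fibres may be double lines.

Write $g$ for the genus of $C$, and $\eta\in H_2(X,\Q)$ for half the class
of a fibre. Let $\GW_d$ be the degree of the virtual class \cite{B,BF} of the
stack of unmarked genus zero stable maps to $X$ with numerical class $d\eta$.
The corresponding 3-point invariant $\Phi(D,D,D)$ is then
$(D\cdot d\eta)^3\,\GW_d$; for the agreement of the algebraic and symplectic
definitions, see \cite{LT,S99}. The Gromov--Witten numbers $n_d$ are obtained
by discounting multiple covers:
\[
 \GW_d=\sum_{k\mid d}\frac{n_{d/k}}{k^3},\qquad\text{so that}\quad
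 n_1=\GW_1,\quad n_2=\GW_2-\tfrac18\GW_1 .
\]
We prove in Theorem~\ref{thm_main} that, for every Type~III contraction,
\[
 n_1=16(1-g)-2E^3\qquad\text{and}\qquad n_2=2g-2,
\]
and we recover Wilson's expression for $n_1$ as a sum over the singular
fibres.

For a $\PP^1$-bundle, the value of $n_2$ is due to Ruan \cite{R93}. The proof
of the general case in \cite{W99} has several strands. Deformations are used
to make the generic fibre irreducible, and flops in families deal with $g>0$.
Deformations of cDV singularities give $n_1$ in every genus. For $n_2$, the
double fibres are removed by patching together an almost complex structure,
for which the linearized Cauchy--Riemann operator must be controlled before
the virtual neighbourhood method of \cite{R99} can be applied. We know of no
other proof in the literature that covers singular $E$.

Our proof treats all cases at once and does not deform $X$. In
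\S\ref{sec_chern}, we express $\GW_d$ as a Chern number which involves only
the $\PP^2$-bundle $P$ containing $E$ and the divisor class of $E$ in $P$. If
$m$ fibres of $P$ are added to this class, the Chern number changes linearly
in $m$, so it suffices to evaluate it for large $m$. By Bertini's theorem,
the class then contains a smooth surface, on which the answer can be read off
(\S\ref{sec_calc}). This surface need not be a deformation of $E$, and so the
question of smoothing $E$ never arises. The singularities of $E$ are examined
in \S\ref{sec_conic} in order to put the formula for $n_1$ in Wilson's form.
In \S\ref{sec_higher}, which is not needed for the theorem, we apply the same
method to show that $n_d=0$ for $d>2$.

The closest antecedent of \S\ref{sec_chern} is the work of Katz and Nam
\cite{KN}. They show that stable maps cannot move off a singular surface with
negative normal bundle, and deduce from a formula of Siebert \cite{S04} that
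their contribution is independent of the ambient Calabi--Yau threefold. We
use both ideas, proving what we need. The Chern numbers that result are of
the kind familiar from Kontsevich's treatment of hypersurfaces \cite{Ko} and
from local mirror symmetry \cite{CKYZ}. What we add is the passage from $X$
to $P$, and the reduction to a smooth surface by linearity.

\section{Type~III contractions and conic bundles}\label{sec_conic}

Let $V$ be a vector bundle of rank three on $C$, and $p\colon P=\PP(V)\to C$
the bundle of lines in $V$. By a {\em conic bundle} in $P$, we mean the zero
scheme of a section $q$ of
\[
 L=\Oh_P(2)\otimes p^*\Lambda,\qquad \Lambda\in\operatorname{Pic}C,
\]
which does not vanish identically on any fibre. Put $v=\deg V$ and
$\lambda=\deg\Lambda$. The discriminant $\det q$ is a section of
$\Lambda^3\otimes(\det V)^{-2}$, a line bundle of degree
\[
 \delta=3\lambda-2v .
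\]

Suppose that $\det q\not\equiv0$, and let $t$ be a local coordinate on $C$.
Diagonalizing over $\C\{t\}$, where every unit is a square, we may write
\begin{equation}\label{eq_normal}
 q=x^2+t^ay^2+t^bz^2,\qquad 0\le a\le b,
\end{equation}
and $\det q$ vanishes to order $a+b$. The fibre $t=0$ is singular when $b>0$,
and there are three possibilities.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $a=0$, the fibre is a line pair. At its node the surface is
$x^2+y^2+t^b=0$, of type $\mathrm A_{b-1}$. Here $\mathrm A_0$ means a smooth
point.
\item If $a=1$, the fibre is a double line. The singularities of the surface
on it are those of $x^2+ty^2+t^b=0$, of type $\mathrm D_{b+1}$. Here
$\mathrm D_2=2\mathrm A_1$ and $\mathrm D_3=\mathrm A_3$.
\item If $a\ge2$, the surface is singular along the line $x=t=0$.
\end{enumerate}
In particular, a smooth conic bundle has exactly $\delta$ singular fibres,
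each a pair of $(-1)$-curves.

From now on, we fix $P$ containing the exceptional divisor $E$ as a conic
bundle. Adjunction in $X$ and in $P$ gives
\begin{equation}\label{eq_adj}
 \Oh_X(E)|_E\cong\omega_E\cong(\omega_P\otimes L)|_E .
\end{equation}
This has degree $-d$ on a curve of degree $d$ in a fibre. Since $\varphi$ is
primitive, the stable maps to $X$ of class $d\eta$ are therefore precisely
the maps of degree $d$ to the fibres of $E\to C$.

\begin{lem}\label{lem_delta}
We have $\delta=8(1-g)-E^3$. If the general fibre of $E$ is irreducible, then
every singular fibre is of type {\rm(i)} or {\rm(ii)}, and
\[
 \delta=\sum_{r\ge0}(r+1)a_r+\sum_{s\ge2}s\,b_s,
\]
where $a_r$ counts the line pairs of type $\mathrm A_r$, and $b_s$ the double
lines of type $\mathrm D_s$.
\end{lem}

\begin{proof}
Let $h=c_1(\Oh_P(1))$ and let $F$ be the class of a fibre of $p$. Then
$h^3=-v$, $h^2F=1$ and $K_P=-3h+(2g-2-v)F$. By \eqref{eq_adj},
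\[
 E^3=\bigl(-h+(2g-2+\lambda-v)F\bigr)^2(2h+\lambda F)=8(1-g)-\delta .
\]
If $E$ is singular along a smooth complete curve $\Gamma$, then both
surjections $\Omega_X|_\Gamma\to\Omega_E|_\Gamma\leftarrow\Omega_P|_\Gamma$
are isomorphisms, and so
\begin{equation}\label{eq_sing}
 K_P\cdot\Gamma=K_X\cdot\Gamma=0 .
\end{equation}
This excludes (iii), because $K_P$ has degree $-3$ on a line. The general
fibre of $E$ is reduced, so if it is irreducible then $\det q\not\equiv0$.
Adding up the orders of vanishing in (i) and (ii) gives the last formula.
\end{proof}

\section{Gromov--Witten invariants as Chern numbers}\label{sec_chern}

All stable maps below are unmarked and of genus zero. On any stack of stable
maps, $\pi$ denotes the projection from the universal curve and $f$ the
universal map.

We use two general formulas of intersection theory. Let $\cM$ be a closed
substack of a smooth proper Deligne--Mumford stack $\cA$, with Segre class
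$s(\cM,\cA)$, and write $\{\ \}_0$ for the part of dimension zero. First, if
$\cM$ is the zero scheme of a section, transverse or not, of a vector bundle
$G$ of rank $\dim\cA$, then
\begin{equation}\label{eq_fulton}
 \deg\bigl\{c(G)\cap s(\cM,\cA)\bigr\}_0=\int_{\cA}c_{\rm top}(G)
\end{equation}
(\cite{F}, Propositions~6.1(a) and 14.1(a); see \cite{Vi} for stacks).
Secondly, suppose that $\cM$ is open and closed in the stack of stable maps
to a smooth projective variety $Y$. Its virtual tangent bundle is
$T^\vir=R\pi_*f^*T_Y+\tau\in K^0(\cM)$, where $\tau$ is the class of
deformations minus automorphisms of the domain curve. If $T^\vir$ has rank
zero, then Siebert's formula states that
\begin{equation}\label{eq_siebert}
 [\cM]^\vir=\bigl\{c(T_{\cA}|_{\cM}-T^\vir)\cap s(\cM,\cA)\bigr\}_0
\end{equation}
(\cite{S04}, Theorem~4.6, and the Introduction there for stable maps). This
is a formal consequence of the definition of the virtual class. Indeed, for a
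suitable resolution $G_0\to G_1$ of the obstruction theory, that class is
$\{c(G_1)\cap s(Q)\}_0$, where the cone $Q\subset G_1$ fits into an exact
sequence $0\to T_{\cA}|_{\cM}\to G_0\oplus C_{\cM/\cA}\to Q\to0$.

Now let $\cA$ be the stack of stable maps of degree $d\ge1$ to the fibres of
$P\to C$. It is a locally trivial bundle over $C$ with fibre
$\overline{\cM}_{0,0}(\PP^2,d)$, and so is smooth and proper of dimension
$3d$. These maps are unobstructed, and $T_{\cA}=R\pi_*f^*T_P+\tau$.

Let $L$ and $N$ be any line bundles on $P$ of degrees $2$ and $-1$ on the
fibres. For each map in $\cA$ we have $H^1(f^*L)=0$ and $H^0(f^*N)=0$. Hence
\[
 U=\pi_*f^*L\qquad\text{and}\qquad W=R^1\pi_*f^*N
\]
are vector bundles of ranks $2d+1$ and $d-1$, and their formation commutes
with base change. We set
\[
 I_d(L,N)=\int_{\cA}c_{3d}(U\oplus W).
\]

\begin{prop}\label{prop_chern}
Let $S\in|L|$ be a conic bundle, with arbitrary singularities. Suppose that
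$S$ is also embedded as a divisor in a smooth projective threefold $Y$, with
$\Oh_Y(S)|_S\cong N|_S$. Then the stack $\cM\subset\cA$ of maps which factor
through $S$ is open and closed in the stack of stable maps to $Y$, and as
such has virtual class
\begin{equation}\label{eq_vir}
 [\cM]^\vir=\bigl\{c(U\oplus W)\cap s(\cM,\cA)\bigr\}_0 ,
\end{equation}
of degree $I_d(L,N)$.
\end{prop}

\begin{proof}
Among stable maps to $Y$, the condition $H^0(f^*\Oh_Y(S))=0$ defines an open
substack containing $\cM$. There $\pi_*f^*\Oh_Y(S)=0$, by cohomology and base
change. The equation of $S$ therefore pulls back to zero, and the universal
map factors through $S$ scheme-theoretically. Degrees are locally constant in
families, so $\cM$ is an open substack. It is closed because it is proper.

Next, embed $S$ diagonally in $Y\times P$. Factoring this embedding through
$S\times P$ shows that its normal bundle is an extension of $N|_S$ by
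$T_P|_S$. Factoring it through $Y\times S$ shows that the same bundle is an
extension of $L|_S$ by $T_Y|_S$. Thus $T_P-T_Y=L-N$ in $K^0(S)$, and on $\cM$
we obtain
\[
 T_{\cA}-T^\vir=R\pi_*f^*(T_P-T_Y)=R\pi_*f^*(L-N)=U+W .
\]
So $T^\vir$ has rank zero, and \eqref{eq_siebert} gives \eqref{eq_vir}.

Finally, the equation of $S$ in $P$ induces a section $\sigma$ of $U$ with
zero scheme $\cM$. Applying \eqref{eq_fulton} to the section $(\sigma,0)$ of
$U\oplus W$ gives the degree.
\end{proof}

Taking $S=E$ and $Y=X$, we deduce from \eqref{eq_adj} that
\begin{equation}\label{eq_gw}
 \GW_d=I_d(L,\omega_P\otimes L),\qquad L=\Oh_P(E).
\end{equation}

\section{Calculation of $n_1$ and $n_2$}\label{sec_calc}

Recall the Aspinwall--Morrison formula \cite{M,Vo}. If a smooth rational
curve in a smooth projective threefold has normal bundle
$\Oh(-1)\oplus\Oh(-1)$, then its covers of degree $k$ form an open and closed
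substack of the stack of stable maps, with virtual class of degree $1/k^3$.
We call such a curve a $(-1,-1)$-curve. In this section only $k\le2$ is
needed.

\begin{thm}\label{thm_main}
Let $\varphi\colon X\to\overline X$ be any primitive Type~III contraction of
a smooth Calabi--Yau threefold, contracting $E$ to a curve of genus $g$. Then
\[
 n_1=2\delta=16(1-g)-2E^3\qquad\text{and}\qquad n_2=2g-2 .
\]
If the general fibre of $E$ is irreducible, then
$n_1=2\sum(r+1)a_r+2\sum s\,b_s$.
\end{thm}

\begin{proof}
Let $\Lambda$ be an arbitrary line bundle on $C$, and put
$L=\Oh_P(2)\otimes p^*\Lambda$, $N=\omega_P\otimes L$ and
$\delta=3\deg\Lambda-2v$. By \eqref{eq_gw} and Lemma~\ref{lem_delta}, it is
enough to prove that
\begin{equation}\label{eq_claim}
 I_1(L,N)=2\delta\qquad\text{and}\qquad I_2(L,N)=\frac{2\delta}{8}+2g-2 .
\end{equation}

Fix $c\in C$ and replace $\Lambda$ by $\Lambda(mc)$. This adds $3m$ to
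$\delta$. It also tensors $U$ and $W$ by the pullback of $\Oh_C(mc)$ under
$\cA\to C$, and the pullback of the class of $c$ has square zero. So both
sides of each equation in \eqref{eq_claim} are polynomials in $m$ of degree
at most one, and we need only check that they agree for all large $m$.

We may thus assume that $L$ is very ample. By Bertini's theorem, a general
$S\in|L|$ is smooth and irreducible. It is therefore a conic bundle with
$\delta$ singular fibres, each a pair of $(-1)$-curves. We apply
Proposition~\ref{prop_chern} to $S$, embedded as the zero section in the
projective completion $Y$ of the line bundle $N|_S=\omega_S$. The $2\delta$
lines in the fibres of $S$ are $(-1,-1)$-curves in $Y$. They account for all
the maps of degree one, and so $I_1(L,N)=2\delta$.

A stable map of degree two has no contracted component. It is thus either a
double cover of one of these lines, or an isomorphism onto a fibre $Z$ of
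$S$. The double covers contribute $2\delta/8$. At a map of the second kind,
the tangent space to $\cM$ is $H^0(N_{Z/S})=H^0(\Oh_Z)=\C$. The rest of $\cM$
is therefore the smooth curve $C$, with universal curve $S$. It is cut out in
$\cA$ by a section of $U$, and has codimension $5=\operatorname{rank}U$, so
that $s(C,\cA)=c(U)^{-1}\cap[C]$. By \eqref{eq_vir} and relative duality, it
contributes
\[
 \deg W|_C=\deg R^1p_*\omega_S=\deg\omega_C=2g-2 .
\]
This proves \eqref{eq_claim}, and hence the theorem.
\end{proof}

\begin{rem}
When the general fibre of $E$ is a line pair, $n_1$ can again be read off
from the fibres. Locally $q=x^2+t^ay^2$, with $a\le1$ by \eqref{eq_sing}. The
kernel of $q$ is a line subbundle $V_0\subset V$, of degree $v_0$ say. Since
$E$ is singular along $\PP(V_0)$, equation \eqref{eq_sing} gives
$v-3v_0=2g-2$. The discriminant of the induced form on $V/V_0$ shows that
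there are $k=2\lambda-2(v-v_0)$ double fibres. Eliminating $v_0$, we find
that
\[
 n_1=2\delta=3k+4g-4 .
\]
The cases $(g,k)=(1,0)$ and $(0,2)$, which are treated separately in
\cite{W99}, therefore have $(n_1,n_2)=(0,0)$ and $(2,-2)$.
\end{rem}

\section{An application to classes of higher degree}\label{sec_higher}

When $g>0$, a general deformation of $X$ retains only finitely many curves
from the fibres of $E$, the smooth conics being selected by the zeros of a
1-form on $C$. This idea comes from \cite{W92}; see also \cite{KMP}, and
\cite{Lu} for threefolds which are not Calabi--Yau. Linearity allows us to
replace $\omega_C$ by a very ample line bundle, and so to use the idea in
every genus.

\begin{prop}
For any primitive Type~III contraction, $n_d=0$ for all $d>2$.
\end{prop}

\begin{proof}
For line bundles $\Lambda$ and $\Theta$ on $C$, put
$L=\Oh_P(2)\otimes p^*\Lambda$, $N=\omega_{P/C}\otimes L\otimes p^*\Theta$ and
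$\theta=\deg\Theta$. We claim that
\begin{equation}\label{eq_all}
 I_d(L,N)=\frac{2\delta}{d^3}+\frac{\theta}{(d/2)^3},
\end{equation}
where the last term is omitted for odd $d$. By \eqref{eq_gw}, the case
$\Theta=\omega_C$ gives the proposition.

As before, if $\Lambda$ and $\Theta$ are replaced by $\Lambda(mc)$ and
$\Theta(m'c)$, both sides of \eqref{eq_all} are polynomials of degree at most
one in $(m,m')$. So we may assume that $L$ and $\Theta$ are very ample.
Choose a smooth irreducible $S\in|L|$, and a section $\xi$ of $\Theta$ with
simple zeros, none lying under a singular fibre of $S$. Since $p_*(N|_S)=0$
and $R^1p_*(N|_S)=\Theta$, we may regard $\xi$ as a class in $H^1(S,N|_S)$.
By base change, this class vanishes on the inverse image of a finite
subscheme of $C$ if and only if the section vanishes on that subscheme.

For $u\in\C$, let $0\to N|_S\to\cF_u\to\Oh_S\to0$ be the extension with class
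$u\xi$. The threefolds $Y_u=\PP(\cF_u)$ form a smooth projective family. Each
contains the divisor $S_\infty=\PP(N|_S)$, with normal bundle $N^{-1}|_S$,
whose complement $Y_u^\circ$ is the $N|_S$-torsor with class $u\xi$. Consider
the stable maps to $Y_u$ which have degree zero over $C$, degree zero on
$S_\infty$, and degree $d$ on $\Oh_P(1)$. By deformation invariance
\cite{BF}, their virtual number is independent of $u$. An irreducible curve
which lies over a point of $C$ and meets $S_\infty$ has positive degree on
$S_\infty$, even if it is contained in it. So all these maps land in
$Y_u^\circ$. For $u=0$ they land in the zero section, because $H^0(f^*N)=0$.
Their virtual number is therefore $I_d(L,N)$, by
Proposition~\ref{prop_chern}.

Now let $\Gamma\subset Y_1^\circ$ be a complete irreducible curve over a
point of $C$. It is finite over a component $B$ of a fibre of $S$. The class
$\xi$ pulls back to zero on $\Gamma$, and taking the trace gives $\xi|_B=0$.
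The torsor over $B$ is then the negative line bundle $N|_B$, and $\Gamma$
must be its zero section. The curves $\Gamma$ thus correspond bijectively to
the components $B$ with $\xi|_B=0$. These are the $2\delta$ lines, for which
$H^1(N|_B)=0$, and the $\theta$ smooth conics over the zeros of $\xi$.

The curves $\Gamma$ are disjoint. Indeed, if the lifts of the two lines in a
singular fibre met, they would form a section of the torsor over that fibre,
on which $\xi$ is nonzero. They are also $(-1,-1)$-curves. To see this, note
that the normal bundle of $\Gamma$ is an extension of $N_{B/S}$ by $N|_B$. It
has degree $-2$, so we need only check that it has no sections. For a line,
both terms are $\Oh(-1)$. For a conic, a nonzero section would lift a
nontrivial first order deformation of $B$ in $S$. This would trivialize the
torsor over the doubled fibre $2B$, whereas the zeros of $\xi$ are simple.

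The Aspinwall--Morrison formula on $Y_1$ now gives \eqref{eq_all}.
\end{proof}

\noindent Mathematics Subject Classification (2020): 14N35, 14J32, 14E30, 14C17

\end{document}
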